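\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the rank of tensors under field extension}
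\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank of a tensor can drop when the ground field is enlarged.
We show that, in every fixed order at least four, it can drop by an arbitrarily large factor.
For each number field $K$ and each $\epsilon>0$ there is a rational tensor of order four whose rank over $\QQ$ is at least $[K:\QQ]-\epsilon$ times its rank over $K$.
This is within a factor of three of the classical upper bound.
It follows that the rational Waring rank of a quartic form is not bounded by a multiple of its complex Waring rank, and that rational tensor rank is not bounded by a multiple of the largest rank over a completion of $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

A matrix with rational entries has the same rank over $\QQ$, over $\RR$, and over $\CC$.
For tensors of higher order this is false, since a larger field may allow a shorter decomposition.
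Interpolation shows that an extension of degree $h$ divides the rank of a tensor of order $d$ by at most $(d-1)(h-1)+1$.
But a shortest complex decomposition may need a field of very large degree.
So this leaves open whether the rational and complex ranks of tensors of a given order agree up to a constant factor.

A notion of rank for which they do is called \emph{stable under field extension}.
Chen and Ye \cite{CY1} began a systematic study of this property.
It holds for slice rank over perfect fields \cite{Derksen2}, for analytic rank \cite{CY1,MZ}, and for partition rank over infinite perfect fields \cite{CY2}; see also \cite{BDLZ}.
Much less is known for ordinary tensor rank.
Binary forms give large ratios between ranks over different fields \cite{Reznick}, but only as the order grows.
Shitov \cite{Shitov} and Schaefer and \v{S}tefankovi\v{c} \cite{SS} encode any system of polynomial equations in the question whether a tensor has rank at most $r$.
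Their constructions distinguish $r$ from $r+1$ and give no large ratio.
To our knowledge no unbounded ratio was known in any fixed order.

We prove that tensor rank is not stable under field extension in any order $d\ge4$.
Given a polynomial $f\in\ZZ[x]$, we construct one rational tensor of order four whose rank over every field $F$ of characteristic zero is proportional, up to a factor of about three, to the least degree of a factor of $f$ over $F$, see Theorem~\ref{thm:main}.
Thus the interpolation bound has the right order of growth, see Corollary~\ref{cor:fields}.
We deduce that Waring rank is not stable either, see Corollary~\ref{cor:waring}, and that the local--global principle for rank fails by an unbounded factor, see Corollary~\ref{cor:local}.
We do not settle the case of order three, or that of a fixed finite ground field.

As in \cite{Derksen1,Shitov}, we pass through matrix completion.
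The reduction used there adds one to the rank for each unknown entry, which would destroy any ratio.
In Section~\ref{sec:tensors} we take many matrices at once and compress the unknown entries into a small space, in the spirit of Pan's aggregation of products \cite{Pan}.
A Terracini-type argument shows that a general compression gives no other savings.

In Sections~\ref{sec:invariant} and~\ref{sec:partial} we construct completion problems that are $h$ times more expensive without a root of $f$.
We iterate a von Staudt configuration, as one iterates graph products in \cite{BKL,BC}.
A dimension count then finds a level at which any completion gives an approximate representation of the configuration, of the kind studied in \cite{KY}.
A variant of the dimension expanders of Lubotzky and Zelmanov \cite{LZ} bounds the size of this representation from below.

\section{Background}

All fields have characteristic zero, except in Remark~\ref{rem:finite}, and all vector spaces have finite dimension.

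\subsection{Ranks over a field}

For a tensor $T$ with entries in $F$, let $\rank_F T$ be the least number of simple tensors over $F$ with sum $T$.
The \emph{Waring rank} over $F$ of a form of degree $d$ is the least $r$ such that the form is an $F$-linear combination of $r$ $d$th powers of linear forms over $F$.
The following bound is classical.

\begin{proposition}[see {\cite[Proposition 3.1]{CY1}}]\label{prop:upper}
If $[K:F]=h$ and $T$ is a tensor of order $d$ over $F$, then $\rank_FT\le((d-1)(h-1)+1)\rank_KT$.
\end{proposition}
\begin{proof}
Choose an $F$-linear map $\lambda\colon K\to F$ with $\lambda(1)=1$, and apply it to the entries of a decomposition over $K$.
Each term becomes a restriction of the $F$-multilinear form $\lambda(y_1\dotsm y_d)$ on $K^d$.
Write $y_1,\dotsc,y_{d-1}$ as polynomials of degree less than $h$ in a generator of $K$.
Their product is recovered from its values at $(d-1)(h-1)+1$ points, so the form has at most this rank.
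\end{proof}

\subsection{Partial matrices}

A \emph{pattern} is a finite set $\cW$ with a subset $\Omega\subseteq\cW\times\cW$.
A \emph{partial matrix} $S$ with this pattern and block size $n$ consists of a rational $n\times n$ matrix $S(u,v)$ for each $(u,v)\in\Omega$.
A \emph{completion} over $F$ is a block matrix over $F$, with blocks indexed by $\cW\times\cW$, that agrees with $S$ on $\Omega$.
Let $\mr_FS$ be the least rank of a completion over $F$.

Direct sums are taken block by block: $(\bigoplus_iS_i)(u,v)=\bigoplus_iS_i(u,v)$.
A completion of a direct sum need not be a direct sum of completions.

\subsection{Tangent maps and one-parameter subgroups}

We use generic smoothness in the following form.

\begin{lemma}\label{lem:smooth}
Let $\phi\colon Z\to\CC^m$ be a morphism from a complex algebraic set.
For general $g\in\CC^m$, the differential of $\phi$ is surjective on the Zariski tangent space at every point of $\phi^{-1}(g)$.
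\end{lemma}
\begin{proof}
Partition $Z$ into smooth locally closed subvarieties and apply \cite[Corollary III.10.7]{Hartshorne} to each.
\end{proof}

We also need the rational form of the Hilbert--Mumford criterion.

\begin{theorem}[{\cite[\S4]{Kempf}}]\label{thm:kempf}
Let a connected reductive group act on an affine variety $X$, and let $X_0$ be a closed invariant subvariety, all defined over $F$.
If the closure of the orbit of $x\in X(F)$ meets $X_0$, then there is a one-parameter subgroup $\lambda$ defined over $F$ such that $\lim_{t\to0}\lambda(t)x$ exists and lies in $X_0$.
\end{theorem}

\section{General Results}

From now on $f\in\ZZ[x]$ is monic and nonconstant, with no repeated roots.
For a field $F$, let $h_F$ be the least degree of an irreducible factor of $f$ over $F$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there are a rational tensor $T$ of order four and a positive integer $r$ such that, for every field $F$ of characteristic zero,
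\[
(1-\epsilon)\,h_F\,r\le\rank_FT\le(3h_F-2)\,r.
\]
\end{theorem}

This follows from the next two theorems, which are proved in \S\ref{sec:proofA} and \S\ref{sec:proofB}.

\begin{theorem}\label{thm:A}
For every pattern there is a positive integer $\nu$ with the following property.
Let $n$ be sufficiently large, let $N=n^\nu$, and let $S_1,\dotsc,S_N$ be partial matrices with this pattern and block size $n$.
Then there is a rational tensor $T$ of order four such that, for every field $F\subseteq\CC$,
\[
\mr_F\Bigl(\bigoplus_iS_i\Bigr)-N\le\rank_FT\le\sum_i\mr_FS_i+N.
\]
\end{theorem}

\begin{theorem}\label{thm:B}
For every $\epsilon>0$ there are a pattern and a positive integer $k$ with the following property.
For each $\nu$ there are arbitrarily large $n$, and partial matrices $S_1,\dotsc,S_N$ with this pattern and block size $n$, where $N=n^\nu$, such that for every field $F\subseteq\CC$:
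\begin{enumerate}
\item if $f$ has a root in $F$, then $\mr_FS_i\le3^kn$ for all $i$;
\item $\mr_F(\bigoplus_iS_i)\ge(h_F-\epsilon)\,3^knN$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the pattern of Theorem~\ref{thm:B} for $\epsilon/2$, and the exponent $\nu$ of Theorem~\ref{thm:A} for this pattern.
For large $n$ we get a tensor $T$. Put $r=(3^kn+1)N$.
Then $T$ has rank at most $r$ over $\QQ(\alpha)$ for each root $\alpha$ of $f$, hence over every field containing a root.
Proposition~\ref{prop:upper} gives the upper bound.

For $F\subseteq\CC$ we have $\rank_FT\ge((h_F-\epsilon/2)3^kn-1)N$, which is at least $(1-\epsilon)h_Fr$ once $\epsilon n\ge4$.
For arbitrary $F$, a shortest decomposition is defined over a finitely generated subfield $F_0$.
This subfield embeds in $\CC$, and $h_{F_0}\ge h_F$.
\end{proof}

\begin{corollary}\label{cor:fields}
Let $K$ be a number field of degree $h$ and let $d\ge4$.
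As $T$ ranges over the nonzero rational tensors of order $d$,
\[
h\le\sup_T\frac{\rank_\QQ T}{\rank_KT}\le(d-1)(h-1)+1.
\]
In particular $\rank_\QQ T/\rank_\RR T$ and $\rank_\QQ T/\rank_\CC T$ are unbounded.
\end{corollary}
\begin{proof}
Let $f$ be the minimal polynomial of an integral generator of $K$.
Tensoring with $d-4$ nonzero vectors does not change the rank.
For the last statement take $K=\QQ(2^{1/h})$.
\end{proof}

Taking $f=x^h-p$ shows in the same way that rank is not stable over any number field or over $\QQ_p$.

\begin{corollary}\label{cor:waring}
For each $d\ge4$, the ratio of the Waring rank over $\QQ$ to the Waring rank over $\RR$, or over $\CC$, is unbounded on rational forms of degree $d$.
\end{corollary}
\begin{proof}
Regard a tensor $T$ of order $d$ as a form in $d$ disjoint sets of variables.
Its Waring rank over $F$ is at least $\rank_FT$, as one sees by taking multilinear parts.
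It is at most $2^{d-1}\rank_FT$, by the polarization identity for a product of $d$ linear forms.
\end{proof}

\begin{corollary}\label{cor:local}
For every $C$ there are a rational tensor $T$ of order four and an integer $r>0$ such that $\rank_\QQ T>Cr$, while $T$ has rank at most $r$ over $\RR$ and over every $\QQ_p$.
\end{corollary}
\begin{proof}
Let $\ell>2C$ be an odd prime.
Choose a prime $p_1\equiv1\pmod\ell$ and a prime $p_2$ that splits completely in $\QQ(\zeta_\ell,\zeta_{p_1},p_1^{1/\ell})$.
Each of $p_1,p_2$ is an $\ell$th power modulo the other.
So the compositum of the subfields of degree $\ell$ of $\QQ(\zeta_{p_1})$ and $\QQ(\zeta_{p_2})$ has group $(\ZZ/\ell)^2$, and all its decomposition groups are cyclic.
Hence each place of $\QQ$ splits in one of its $\ell+1$ subfields of degree $\ell$.
Apply Theorem~\ref{thm:main}, with $\epsilon=1/2$, to the product of the minimal polynomials of integral generators of these subfields.
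\end{proof}

\begin{remark}\label{rem:finite}
Let $f$ be irreducible of degree $h$.
For all large primes $p$ modulo which $f$ stays irreducible, the tensor of Theorem~\ref{thm:main} has rank at most $r$ over $\mathbb{F}_{p^h}$ and at least $(1-\epsilon)hr$ over $\mathbb{F}_p$.
The first claim follows by reducing a decomposition modulo $p$.
If the second failed for infinitely many $p$, an ultraproduct of these fields would contradict the theorem.
\end{remark}

\section{Tensors from Partial Matrices}\label{sec:tensors}

This section is devoted to Theorem~\ref{thm:A}.
We first bound the linear relations among tangent spaces to a Segre variety with four factors.
We then use the bound to undo a general compression of one factor.

\subsection{Relations among tangent spaces}

Let $V_1,\dotsc,V_4$ be vector spaces over $F\subseteq\CC$, and let $v_{i1},\dotsc,v_{ir}\in V_i$.
For $I\subseteq\{1,2,3,4\}$ let $L_I$ be the span of the $r$ tensors $\bigotimes_{i\in I}v_{ij}$.
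A \emph{relation} is a quadruple
\[
(\tau_1,\dotsc,\tau_4)\in(V_1\otimes L_{234})\oplus\dotsb\oplus(V_4\otimes L_{123})
\]
whose sum in $V_1\otimes\dotsb\otimes V_4$ is zero.
The proof of the next lemma uses Hermitian metrics adapted to a semistable object, as in \cite{Totaro}, and it uses Kempf's theorem for rationality, as in \cite{Derksen2}.

\begin{lemma}\label{lem:relations}
For every integer $\mu\ge1$ there are $F$-subspaces $V_i^0\subseteq V_i$, $i=1,2,3$, of dimension at most $6r/\mu$, such that after these $V_i$ are replaced by $V_i/V_i^0$, the space of relations has dimension at most $93\mu^2r$.
\end{lemma}
\begin{proof}
Choose the $V_i^0$ to minimize
\[
\sum_{1\le i<j\le4}\dim L_{ij}+\mu\sum_{i\le3}\dim V_i^0,
\]
where the $L_{ij}$ are computed in the quotients.
The minimum is at most $6r$, which bounds $\dim V_i^0$.
Pass to the quotients.
By minimality, for all $F$-subspaces $U_i\subseteq V_i$ with $U_4=0$,
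\begin{equation}\label{eq:stable}
\sum_{i<j}\dim\bigl(L_{ij}\cap(U_i\otimes V_j+V_i\otimes U_j)\bigr)\le\mu\sum_i\dim U_i.
\end{equation}

We first claim that the kernel of the sum map
\begin{equation}\label{eq:three}
(V_1\otimes L_{23})\oplus(V_2\otimes L_{13})\oplus(V_3\otimes L_{12})\longrightarrow V_1\otimes V_2\otimes V_3
\end{equation}
has dimension at most $30\mu r$.
Let $\omega_{ij}$ span the top exterior power of $L_{ij}$, and put $\omega=\omega_{12}\otimes\omega_{13}\otimes\omega_{23}$.
Let $\GL(V_1)\times\GL(V_2)\times\GL(V_3)$ act on the space containing $\omega$ by the natural action multiplied by $\prod_i(\det g_i)^{-2\mu}$.
Extend scalars to $\CC$, fix Hermitian metrics, and consider the infimum of $\|g\omega\|^2$ over all $g$ whose components have operator norm at most $1$.

Suppose this infimum is zero.
Let the group act on $\End V_i$ by left multiplication.
Then the closure of the orbit of $(\omega,1,1,1)$ meets $\{0\}\times\prod_i\End V_i$.
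Theorem~\ref{thm:kempf} gives a one-parameter subgroup over $F$ that has nonnegative weights on each $V_i$ and sends $\omega$ to $0$.
Let $U_i^m\subseteq V_i$ be the sum of the weight spaces of weight at least $m$.
The lowest weight occurring in $\omega_{ij}$ is $\sum_{m\ge1}\dim(L_{ij}\cap(V_i\otimes V_j)^{\ge m})$, and
\[
(V_i\otimes V_j)^{\ge m}\subseteq U_i^{\lceil m/2\rceil}\otimes V_j+V_i\otimes U_j^{\lceil m/2\rceil}.
\]
By \eqref{eq:stable} the three lowest weights add up to at most $2\mu\sum_i\sum_{m\ge1}\dim U_i^m$, which is the weight of $\prod_i(\det g_i)^{2\mu}$.
So $\omega$ has a component of nonpositive weight, a contradiction.

Choose $g$ for which $\|g\omega\|^2$ is at most $\exp(1)$ times the infimum, and replace each $L_{ij}$ by $gL_{ij}$.
Let $P_{ij}$ be the orthogonal projection onto $L_{ij}$.
Take a unit vector $v\in V_3$ and put $\Pi=1\otimes vv^*$.
Scale $v$ by $2^{-1/2}$, keeping $v^\perp$ fixed.
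This multiplies $\|\omega_{13}\|^2$ by
\[
\det(1-\tfrac12P_{13}\Pi P_{13})\le\exp(-\tfrac12\tr P_{13}\Pi).
\]
It does not increase the norms of $\omega_{12}$ and $\omega_{23}$, and the character contributes a factor $2^{2\mu}$.
Hence $\tr P_{13}\Pi\le2+4\mu\log2\le5\mu$.
In other words, the partial trace $\tr_{V_1}P_{13}$ has operator norm at most $5\mu$.

Let $P_1,P_2,P_3$ be the orthogonal projections onto the three summands in \eqref{eq:three}.
Then
\[
\tr P_1P_2=\tr\bigl((\tr_{V_2}P_{23})(\tr_{V_1}P_{13})\bigr)\le5\mu r,
\]
and likewise for the other pairs.
The Gram operator of \eqref{eq:three} is $1+G$, where $G$ has squared Hilbert--Schmidt norm $\sum_{i\ne j}\tr P_iP_j\le30\mu r$.
The kernel of \eqref{eq:three} is the $(-1)$-eigenspace of $G$.
This proves the claim.

Now return to the original subspaces over $F$.
Let $R$ be the preimage of $L_{123}$ under \eqref{eq:three}, so $\dim R\le31\mu r$.
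Let $R_1$ be its projection to the first summand.
Contracting a relation with any element of $V_4^*$ gives an element of $R$.
Therefore every relation satisfies
\[
\tau_1\in(R_1\otimes V_4)\cap(V_1\otimes V_3\otimes L_{24}).
\]
Fix an ordered basis of $V_1\otimes V_3$.
At each basis vector, the leading coefficients of elements of $R_1$ form a subspace $U\subseteq V_2$, and the dimensions of these subspaces add up to $\dim R_1$.
The corresponding leading coefficient of $\tau_1$ lies in $L_{24}\cap(U\otimes V_4)$, which has dimension at most $\mu\dim U$ by \eqref{eq:stable}.
So $\tau_1$ ranges over a space of dimension at most $31\mu^2r$.
The same holds for $\tau_2$ and $\tau_3$, and these three determine $\tau_4$.
\end{proof}

\subsection{Compression}

Fix a pattern. In the rest of this section, implied constants depend only on the pattern.

A \emph{system} consists of rational vector spaces $A$, $B$, $C_u$, $D_v$, for $u,v\in\cW$, and tensors
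\[
T_{uv}\in A\otimes B\otimes C_u\otimes D_v,\qquad(u,v)\in\Omega,
\]
each of rank at most $nN$ over $\QQ$.

\begin{definition}
A \emph{decomposition} of a system, of length $r$ over $F$, consists of $r$ vectors and an \emph{error subspace} $Z^0$ in each of its spaces $Z$, all defined over $F$, such that each tensor
\[
\Delta_{uv}=T_{uv}-\sum_{j=1}^ra_j\otimes b_j\otimes c_{uj}\otimes d_{vj},\qquad(u,v)\in\Omega,
\]
maps to zero in the tensor product of the four quotients $\bar Z=Z/Z^0$.
We call $\dim Z^0$ the \emph{error} in $Z$.
\end{definition}

Let $Y$ be one of the spaces of a system, and suppose $Y=\bigoplus_mY_m$ with $\dim Y_m\le\Lambda$.
Put $Y'_m=\QQ^p$ and $Y'=\bigoplus_mY'_m$.
Applying a linear map $g=\bigoplus_mg_m\colon Y\to Y'$ gives a new system, which we call a \emph{compression} of the old one.

\begin{lemma}\label{lem:undo}
For general rational $g$, the following holds for all $F\subseteq\CC$ and all integers $\mu\ge1$.
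Declare some spaces \emph{protected}, so that no $T_{uv}$ has two protected factors.
Suppose the compressed system has a decomposition over $F$ of length $r\le|\Omega|nN$, with error $s$ in $Y'$.
Then the original system has a decomposition over $F$ of length $r$ such that:
\begin{enumerate}
\item in each space other than $Y$ the error has grown by $O(nN/\mu)$, and not at all if the space is protected;
\item the error in $Y$ is $O(\mu^2nN/p+(1+\Lambda/p)s')$, where $s'=s$ if $Y$ is protected and $s'=s+nN/\mu$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the pairs $\kappa\in\Omega$ for which $Y$ is a factor of $T_\kappa$ need attention.
Describe each error subspace as the kernel of a linear map $\pi_Z$.
For fixed length and fixed errors, the tuples consisting of $g$, the vectors, and the maps $\pi_Z$ that satisfy
\begin{equation}\label{eq:decomp}
\Bigl(\bigotimes_Z\pi_Z\Bigr)\Delta_\kappa=0\quad\text{for all }\kappa
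\end{equation}
form a complex algebraic set.
There are finitely many such sets, and we choose $g$ general in the sense of Lemma~\ref{lem:smooth} for all of them.
Then, at the given decomposition, every first-order variation $\dot g$ extends to a first-order solution of \eqref{eq:decomp}.

Let $Q_\kappa$ be the tensor product of the three spaces $\bar Z$ of $\kappa$ with $Z\ne Y'$, and put $Q=\bigoplus_\kappa Q_\kappa$.
The original tensors $T_\kappa$ together give an element $T\in Y\otimes Q$.
Let $U_m\subseteq Q$ be the image of $Y_m^*$ under $T$.
As $\dot g$ varies, $\dot gT$ ranges over
\[
\cT=\bigoplus_mY'_m\otimes U_m.
\]
The $j$th term of the decomposition has the form $y'_j\otimes e_j\in Y'\otimes Q$.
Let $E$ be the span of $e_1,\dotsc,e_r$.
The $\Delta_\kappa$ together give an element of $Y'^0\otimes Q$, so they lie in $Y'^0\otimes E'$ for some $E'\subseteq Q$ with $\dim E'\le s$. We take $E'$ minimal.

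Each $\Delta_\kappa$ is a sum of $r+nN$ simple tensors, namely the negatives of the terms of the decomposition and the images of the terms of $T_\kappa$.
For a factor $Z$ of $\kappa$, let $L_{\kappa,Z}$ be the span of the products of their other three factors, taken in the quotient spaces.
The $\kappa$-components of $U_m$, $E$, and $E'$ all lie in $L_{\kappa,Y'}$.

Differentiate \eqref{eq:decomp}.
The terms involving $\dot y'_j$ or $\dot\pi_{Y'}$ lie in $\bar Y'\otimes(E+E')$.
For $Z\ne Y'$, the terms that vary a vector of $Z$ or the map $\pi_Z$ have $\kappa$-component in $\bar Z\otimes L_{\kappa,Z}$.
So the image in $\bar Y'\otimes Q$ of any element of $\cT$ is congruent modulo $\bar Y'\otimes(E+E')$ to an element $\tau$ with
\[
\tau_\kappa\in(\bar Y'\otimes L_{\kappa,Y'})\cap\sum_{Z\ne Y'}\bar Z\otimes L_{\kappa,Z}\quad\text{for all }\kappa.
\]
Thus $\tau_\kappa$ is a component of a relation.

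Apply Lemma~\ref{lem:relations} to each $\kappa$, taking the protected factor as $V_4$ if there is one.
Enlarge the error subspaces accordingly, and keep the same letters for the images of $Q$, $E$, $E'$, $U_m$.
Now (1) holds, $\dim Y'^0=O(s')$, and the image of $\cT$ in $\bar Y'\otimes Q/(E+E')$ has dimension $O(\mu^2nN)$.

Let $\hat U_m$ be the image of $U_m$ in $Q/(E+E')$, so $\dim\hat U_m\le\Lambda$.
Filtering $Y'$ by the partial sums of the $Y'_m$ shows that $\bigoplus_mY'_m\otimes\hat U_m$ meets $Y'^0\otimes Q/(E+E')$ in dimension at most $\Lambda\dim Y'^0$.
Hence
\[
p\sum_m\dim\hat U_m=O(\mu^2nN+\Lambda s').
\]
The map $Y^*\to Q/E$ given by $T$ is defined over $F$ and has rank at most $s+\sum_m\dim\hat U_m$.
Let $Y^0$ be the annihilator of its kernel.
Then $Y^0$ satisfies (2), and $T\in Y\otimes E+Y^0\otimes Q$.
So there are vectors $y_j$ of $Y$ over $F$ with $T\equiv\sum_jy_j\otimes e_j$ modulo $Y^0\otimes Q$.
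Together with the old vectors in the other spaces, they form the required decomposition.
\end{proof}

\subsection{Construction of the tensor}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
List the pairs outside $\Omega$ as $(u_1,v_1),\dotsc,(u_J,v_J)$.
Put $t_1=n^3$, $t_{j+1}=t_j^{50}$, and $N=t_{J+1}$.
Start with the system in which $A=B=\QQ^N$, $C_u=D_v=\QQ^n\otimes\QQ^N$, and
\[
T_{uv}=\sum_{i=1}^N\varepsilon_i\otimes\varepsilon_i\otimes\bigl(S_i(u,v)\otimes E_{ii}\bigr),
\]
where the $\varepsilon_i$ are the standard basis vectors and the $E_{ii}$ are matrix units.

For $j=1,\dotsc,J$ in turn, do the following with $t=t_j$.
Divide $\{1,\dotsc,N\}$ into consecutive intervals of length $t^{47}$.
These are unions of the intervals used earlier, so each space is a direct sum of parts of dimension at most $\Lambda=nt^{47}$, one for each interval.
Compress $C_{u_j}$ with $p=t^6$, then $D_{v_j}$ with $p=t^6$, then $B$ with $p=t^{34}$, each time by a general rational map.
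At the end, let
\[
T\in A\otimes B\otimes\Bigl(\bigoplus_uC_u\Bigr)\otimes\Bigl(\bigoplus_vD_v\Bigr)
\]
have the blocks $T_{uv}$ for $(u,v)\in\Omega$, and zero blocks elsewhere.

For the upper bound, take completions $W_i$ of $S_i$ of least rank over $F$.
Apply all the compressions to $\sum_i\varepsilon_i\otimes\varepsilon_i\otimes(W_i\otimes E_{ii})$.
The result has rank at most $\sum_i\mr_FS_i$, and it differs from $T$ only in the blocks $(u_j,v_j)$.
After step $j$, the block $(u_j,v_j)$ is a sum of $N/t_j^{47}$ tensors of format $N\times t_j^{34}\times t_j^6\times t_j^6$.
So its rank is at most $N/t_j$, and later steps do not increase it.
Since $\sum_j1/t_j\le1$, the upper bound follows.

For the lower bound put $r=\rank_FT$, so $r\le|\Omega|nN$.
The final system has a decomposition of length $r$ with no errors.
We claim that if the system after step $j$ has a decomposition of length $r$ with all errors at most $N/t_{j+1}$, then the system before step $j$ has one with all errors at most $N/t_j$.

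Write $t=t_j$ and protect $C_{u_j}$ and $D_{v_j}$. This is allowed because $(u_j,v_j)\notin\Omega$.
Apply Lemma~\ref{lem:undo} to $B$ with $\mu=t^{16}$.
The new error in $B$ is
\[
O\bigl(nN/t^2+nt^{13}(N/t^{50}+nN/t^{16})\bigr)=O(nN/t^2).
\]
Then apply it to $D_{v_j}$ and to $C_{u_j}$ with $\mu=t^2$.
When its turn comes, each of these still has error at most $N/t^{50}$, so its new error is $O(nN/t^2+nt^{41}N/t^{50})=O(nN/t^2)$.
All other increases are $O(nN/t^2)$ as well.
Since $t\ge n^3$, the claim follows for large $n$.

So the initial system has a decomposition of length $r$ over $F$ with all errors at most $N/n^3$.
Choose general $F$-linear functionals $\lambda$ on $A/A^0$ and $\lambda'$ on $B/B^0$.
Then $\lambda(\varepsilon_i)\lambda'(\varepsilon_i)\ne0$ for all but $2N/n^3$ indices $i$.
Contract the decomposition with $\lambda\otimes\lambda'$, and divide the rows with index $i$ by $\lambda(\varepsilon_i)\lambda'(\varepsilon_i)$ whenever this is nonzero.
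We get a block matrix over $F$ of rank at most $r$.
For $(u,v)\in\Omega$, its $(u,v)$ block differs from $\bigoplus_iS_i(u,v)$ by a matrix of rank at most $2N/n^3+2nN/n^3$.
Correcting these blocks gives a completion of rank at most $r+4|\Omega|N/n^2\le r+N$.
\end{proof}

\section{Almost Invariant Subspaces}\label{sec:invariant}

Let $V$ be a representation over $F$ with a commuting operator that satisfies $f$.
Then each absolutely irreducible composition factor of $V$ has multiplicity at least $h_F$.
We need a version of this fact that tolerates errors of small rank, see Proposition~\ref{prop:mult}.

\subsection{A family of representations}

Fix a finite generating set $\cS_0$ of $\SL_3(\ZZ)$.
By Kazhdan's property (T) \cite{BHV}, there is $\kappa>0$ such that $\sum_{s\in\cS_0}\|sv-v\|^2\ge\kappa\|v\|^2$ whenever $v$ is a vector of a unitary representation orthogonal to the invariant vectors.

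Let $\ell$ be a prime and $n=\ell^2+\ell$.
The group acts doubly transitively on $\mathbb{P}^2(\mathbb{F}_\ell)$.
So the rational functions on this set with sum zero form an absolutely irreducible orthogonal representation of dimension $n$.
Identify it with $\QQ^n$ by an orthogonal basis.

A greedy choice gives at least $\exp(n/8)$ vectors in $\{\pm1\}^n$, any two of which differ in at least $n/4$ places. We call them \emph{codewords}.
Put $\cS=\cS_0\sqcup\{\sigma\}$.
For a codeword $a$, let $H_a$ be $\QQ^n$ with the above action of $\cS_0$, and with $\sigma$ acting by the diagonal matrix $\sigma_a$ with diagonal $a$.
For a set $I$ of codewords put $H_I=\bigoplus_{a\in I}H_a$.
We use the same notation after extending scalars.

\begin{lemma}\label{lem:invariant}
Let $U\subseteq H_\cI$ be a complex subspace with $\dim(U+sU)\le\dim U+\delta$ for all $s\in\cS$.
Then there is $I\subseteq\cI$ with
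\[
\dim(U+H_I)-\dim(U\cap H_I)=O(\delta),
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
We use Hilbert--Schmidt norms.
Write a linear map $Z\colon H_a\to H_b$ as $z\cdot1+Z_0$ with $Z_0$ traceless.
Then $\kappa\|Z_0\|^2\le\sum_{s\in\cS_0}\|sZ-Zs\|^2$.
If $a\ne b$ then $\|\sigma_a-\sigma_b\|^2\ge n$, so $\|z\cdot1\|\le\|\sigma_bZ-Z\sigma_a\|+2\|Z_0\|$.
Let $P_a$ be the projection onto $H_a$.
Summing over all blocks, we see that the squared distance from any $Z\in\End H_\cI$ to the span of the $P_a$ is $O(\sum_{s\in\cS}\|sZ-Zs\|^2)$.

Let $P$ be the orthogonal projection onto $U$, and define $t(U)\in[0,1]^\cI$ by $t_a=\tr(PP_a)/n$.
We have $\|P-sPs^{-1}\|^2\le2\delta$.
The squared distance from $P$ to the span of the $P_a$ is $n\sum_at_a(1-t_a)$.
Therefore
\begin{equation}\label{eq:integral}
n\sum_at_a(1-t_a)=O(\delta).
\end{equation}

For $y\in\RR^\cI$ let $\lambda_y$ act on $H_a$ by the scalar $\exp(y_a/2)$.
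It commutes with $\cS$, so \eqref{eq:integral} also holds for $t(\lambda_yU)$.
Let $\Pi$ be the closure of the set of these vectors.
If $\omega$ spans the top exterior power of $U$, then $n\,t(\lambda_yU)$ is the gradient of $\log\|\lambda_y\omega\|^2$.
This function has the form $\log\sum_mc_m\exp\langle m,y\rangle$ with $c_m>0$, and the closure of the image of its gradient is the convex hull of the exponents $m$; see \cite{Atiyah}.
So $\Pi$ is convex, and \eqref{eq:integral} holds throughout $\Pi$.

If $t,t'\in\Pi$ have midpoint $t''$, then $|t_a-t'_a|\le4t''_a(1-t''_a)$.
Hence $\Pi$ has $\ell_1$-diameter $O(\delta/n)$.
Rounding one point of $\Pi$ and using \eqref{eq:integral} again, we find $I\subseteq\cI$ such that $n\|t-1_I\|_1=O(\delta)$ for all $t\in\Pi$.

Finally scale $H_I$ by a factor tending to zero.
Then $U$ tends to the direct sum of $U\cap H_I$ and the projection of $U$ to $H_{\cI\setminus I}$.
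For this limit $n\|t-1_I\|_1=\dim H_I+\dim U-2\dim(U\cap H_I)$, which is the quantity in the statement.
\end{proof}

\subsection{Approximate composition factors}

Fix $\delta\ge0$.
For subspaces, write $U\lesssim U'$ if $\dim(U+U')-\dim U'=O(\delta)$, and $U\approx U'$ if this holds in both directions.
For linear maps, write $\phi\approx\phi'$ if $\phi-\phi'$ has rank $O(\delta)$.
These relations are preserved by sums, intersections, images, preimages, and compositions.
The word \emph{almost} always refers to them.
From here on, the implied constants in a conclusion depend only on $f$ and on the implied constants in the hypotheses.

An \emph{$\cS$-space} is a vector space with an operator for each $s\in\cS$.
A subspace $U$ is almost invariant if $sU\lesssim U$ for all $s$.
In that case $U$ and the quotient by $U$ are $\cS$-spaces, with operators well defined up to $\approx$.

\begin{definition}
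A set $I$ of codewords \emph{occurs} in a complex $\cS$-space $V$ if there are an almost invariant subspace $V'\subseteq V$ and a linear map $\pi\colon V'\to H_I$ with $\pi(V')\approx H_I$ and $\pi s\approx s\pi$ for all $s\in\cS$.
\end{definition}

\begin{lemma}\label{lem:occur}
Let $V$ be a complex $\cS$-space.
\begin{enumerate}
\item If $I$ occurs in $V$ and $U\subseteq V$ is almost invariant, then $I=I'\sqcup I''$, where $I'$ occurs in $U$ and $I''$ occurs in $V/U$.
\item If disjoint sets $I_1,\dotsc,I_m$ occur in $V$, where $m\le\deg f$, then $\dim V\ge n\sum_j|I_j|-O(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subspace $\pi(V'\cap U)$ is almost invariant.
By Lemma~\ref{lem:invariant}, $\pi(V'\cap U)\approx H_{I'}$ for some $I'\subseteq I$, so $I'$ occurs in $U$.
Put $I''=I\setminus I'$.
The composition $V'\to H_I\to H_{I''}$ almost vanishes on $V'\cap U$.
After a change of rank $O(\delta)$ it factors through $V'/(V'\cap U)\subseteq V/U$.

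(2) First suppose that $I$ occurs in $H_{I_1}$ and is disjoint from $I_1$.
The graph of $\pi$ is an almost invariant subspace of $H_{I_1}\oplus H_I$ that meets $H_I$ trivially.
By Lemma~\ref{lem:invariant} it is almost contained in $H_{I_1}$.
Since $\pi$ is almost onto, $n|I|=O(\delta)$.

Now use induction on $m$.
Let $\pi\colon V'\to H_{I_1}$ show that $I_1$ occurs, and put $V''=\ker\pi$.
By (1), each $I_j$ with $j\ge2$ splits into three parts, which occur in $V''$, $V'/V''$, and $V/V'$.
The middle space is almost isomorphic to $H_{I_1}$, so the middle parts have size $O(\delta/n)$.
Apply the induction hypothesis to $V''$ and $V/V'$, and add the three dimensions.
\end{proof}

\begin{proposition}\label{prop:mult}
Let $V$ be an $\cS$-space over $F\subseteq\CC$, with an operator $x$ such that $f(x)\approx0$ and $xs\approx sx$ for all $s\in\cS$.
If $\cI$ occurs in $V\otimes_F\CC$, then $\dim V\ge h_Fn|\cI|-O(\delta)$.
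\end{proposition}
\begin{proof}
For each root $\alpha$ of $f$, the eigenspace $V_\alpha=\ker(x-\alpha)\subseteq V\otimes_F\CC$ is almost invariant.
The direct sum of these eigenspaces is $\ker f(x)$, which has codimension $O(\delta)$.
Apply Lemma~\ref{lem:occur}(1) to the filtration by partial sums.
We get disjoint sets $I_\alpha$ occurring in $V_\alpha$, with $n\sum_\alpha|I_\alpha|\ge n|\cI|-O(\delta)$.

Suppose $\alpha$ and $\alpha'$ are conjugate over $F$.
Some automorphism of $\CC$ over $F$ takes $V_{\alpha'}$ to $V_\alpha$.
It preserves each $H_a$, since $H_a$ is rational.
So $I_{\alpha'}$ also occurs in $V_\alpha$.
By Lemma~\ref{lem:occur}(2), $\dim V_\alpha\ge n\sum_{\alpha'}|I_{\alpha'}|-O(\delta)$, where $\alpha'$ runs over the conjugates of $\alpha$.
Sum over $\alpha$, noting that every root has at least $h_F$ conjugates.
\end{proof}

\section{Partial Matrices of High Rank}\label{sec:partial}

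It remains to prove Theorem~\ref{thm:B}.
We fix a small number $0<\theta<1$, to be chosen at the end, and an integer $k>2\deg f/\theta^2$.
Implied constants depend only on $f$. In particular they do not depend on $\theta$ or $k$.

\subsection{Frames and words}\label{sec:frames}

Let $\cA$ be the free associative algebra on $\cS$ over $\ZZ[x]/(f)$.
Write $f=f_+-f_-$, where $f_+$ and $f_-$ are sums of powers of $x$, with repetitions allowed.
Let $\cE\subset\cA$ be a finite set containing $0$, the powers $x^j$ for $0\le j\le\deg f$, the partial sums of $f_+$ and $f_-$, and the elements $s$ and $xs$ for $s\in\cS$.

A \emph{frame} is one of the invertible matrices
\[
g(a,b,c)=\begin{pmatrix}1&0&0\\a&1&0\\b&c&1\end{pmatrix}\ (a,b,c\in\cE),\qquad
\begin{pmatrix}1&1&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&0\\0&1&1\\0&1&0\end{pmatrix}.
\]
It is \emph{rational} if its entries lie in $\{0,1\}\cup\cS$.
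A \emph{letter} is a pair $e=(g,l)$, where $g$ is a frame and $l\in\{1,2,3\}$. It is rational if $g$ is.
Let $\beta_e$ be the $l$th column of $g$, and let $\gamma_e$ be the $l$th row of $g^{-1}$.
Then $\gamma_e\beta_e=1$, and $\gamma_e\beta_{e'}=0$ for distinct letters of the same frame.

Let $\cW$ be the set of words of length $k$.
Let $\Omega$ consist of the pairs that can be written as $(wu',wv')$, with a possibly empty prefix $w$, so that either
\begin{enumerate}
\item[(i)] the first letters $e$ of $u'$ and $e'$ of $v'$ satisfy $\gamma_e\beta_{e'}=0$, or
\item[(ii)] all letters of $u'$ and $v'$ are rational.
\end{enumerate}
This pattern depends only on $f$ and $k$.

Given $\nu$, take $n=\ell^2+\ell$ so large that $N=n^\nu$ satisfies $3^kN\le\exp(n/8)$.
For $0\le j\le k$ put
\[
H^{(j)}=\QQ^n\otimes\QQ^N\otimes(\QQ^3)^{\otimes(k-j)},
\]
so that $H^{(j-1)}=(H^{(j)})^3$ as vector spaces.
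For each $j\ge1$, assign distinct codewords to the $3^{k-j}N$ copies of $\QQ^n$ in $H^{(j)}$.
This makes $H^{(j)}$ an $\cS$-space of the form $H_\cI$.
The structures for different $j$ need not be related.

Let $\alpha$ be a root of $f$, extend scalars to $\QQ(\alpha)$, and let $x$ act as $\alpha$.
Then $\cA$ acts on $H^{(j)}$, so each letter gives maps $\beta_e\colon H^{(j)}\to H^{(j-1)}$ and $\gamma_e\colon H^{(j-1)}\to H^{(j)}$.
For $v=e_1\dotsm e_k$ put $\beta_v=\beta_{e_1}\dotsm\beta_{e_k}$ and $\gamma_v=\gamma_{e_k}\dotsm\gamma_{e_1}$.
Shorter final segments of words define maps in the same way.
Set
\[
S(u,v)=\gamma_u\beta_v\in\End H^{(k)},\qquad(u,v)\in\Omega.
\]
A common prefix cancels in this product.
So $S(u,v)$ is zero in case (i), and in case (ii) it is rational and independent of $\alpha$.

All these maps respect the decomposition of $\QQ^N$ into coordinate lines.
Hence $S=\bigoplus_{i=1}^NS_i$, where $S_i$ has block size $n$.
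The full matrix $(\gamma_u\beta_v)_{u,v\in\cW}$ factors through $H^{(0)}$, and its $i$th summand completes $S_i$.
Therefore
\begin{equation}\label{eq:yes}
\mr_{\QQ(\alpha)}S_i\le3^kn\quad\text{for every root $\alpha$ of $f$.}
\end{equation}

\subsection{A level at which the rank is almost additive}

Let $W$ be a completion of $S$ over $F\subseteq\CC$, and assume that $\rank W\le\deg f\cdot\dim H^{(0)}$.
For a word $w$ of length $j\le k$, let $W_w$ be the submatrix whose rows and columns have the prefix $w$.
Let $W'_w$ consist of those columns of $W_w$ in which all letters after $w$ are rational.
Put
\[
\rho(w)=\frac{\rank W_w}{\dim H^{(j)}},\qquad\rho'(w)=\frac{\rank W'_w}{\dim H^{(j)}}.
\]

\begin{lemma}\label{lem:level}
There is a word $w$ of length $j<k$ with $\rho(w)\le\rho(\varnothing)+O(\theta)$ such that, for every frame with letters $e_1,e_2,e_3$,
\[
\tfrac13\sum_l\rho(we_l)\ge\rho(w)-O(\theta).
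\]
For rational frames the same inequality holds for $\rho'$.
\end{lemma}
\begin{proof}
Put $\Psi=\rho+\theta\rho'$.
Since $0\le\rho'\le\rho$, we have $\Psi(\varnothing)\le2\deg f$.
Start from the empty word, and append letters as long as some letter lowers $\Psi$ by at least $\theta^2$.
By the choice of $k$ we stop at a word $w$ of length less than $k$.
It satisfies $\rho(w)\le\Psi(\varnothing)\le\rho(\varnothing)+\theta\deg f$.

For a frame, let $\bar\rho$ and $\bar\rho'$ be the averages of $\rho(we_l)$ and $\rho'(we_l)$.
Because we stopped,
\[
\bar\rho+\theta\bar\rho'\ge\rho(w)+\theta\rho'(w)-\theta^2.
\]
By (i), $W_w$ contains a block diagonal submatrix with blocks $W_{we_1},W_{we_2},W_{we_3}$.
So $\bar\rho'\le\bar\rho\le\rho(w)$.
Substituting these bounds gives $\bar\rho\ge\rho(w)-\theta\rho(w)-\theta^2$ and $\bar\rho'\ge\rho'(w)-\theta$.
\end{proof}

Fix such a word $w$, and put $H=H^{(j+1)}=H_\cI$ and $\delta=\theta\dim H$.
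Let $X$ be the column space of $W_w$, and let $X_e\subseteq X$ be the span of the columns with prefix $we$.
Define $X'\subseteq X$ and, for rational $e$, $X'_e\subseteq X_e$ in the same way from $W'_w$.

\begin{lemma}\label{lem:frames}
Let $e_1,e_2,e_3$ be the letters of a frame.
\begin{enumerate}
\item The sum map $X_{e_1}\oplus X_{e_2}\oplus X_{e_3}\to X$ has kernel and cokernel of dimension $O(\delta)$.
\item If $\beta_e$ is a right $\cA$-linear combination of some of the $\beta_{e_l}$, then $X_e$ is almost contained in the sum of the corresponding $X_{e_l}$.
\end{enumerate}
For rational letters the same statements hold for $X'$ and the $X'_e$.
\end{lemma}
\begin{proof}
Let $q_l$ restrict a vector of $X$ to the rows with prefix $we_l$.
By (i), $q_l(X_e)=0$ whenever $\gamma_{e_l}\beta_e=0$.
So $q=(q_1,q_2,q_3)$ maps $\sum_lX_{e_l}$ onto $\bigoplus_lq_l(X_{e_l})$.
This space has dimension $\sum_l\rank W_{we_l}\ge\dim X-O(\delta)$, by Lemma~\ref{lem:level}.
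Hence $\sum_lX_{e_l}\approx X$ and $\ker q\approx0$.
Since $X_{e_l}\cap\ker q_l\subseteq\ker q$, each $q_l$ is almost injective on $X_{e_l}$.
This proves (1), and it shows that $\ker q_l$ is almost the sum of the other two subspaces.
In (2) we have $q_l(X_e)=0$ for each $l$ that is not used, and the claim follows.
The proof for $X'$ is identical.
\end{proof}

In particular $X_e$ depends, up to $\approx$, only on the column $\beta_e$.
We write it as $X[\beta_e]$, and likewise for $X'_e$.

\subsection{The rank of a completion}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is \eqref{eq:yes}.
For (2), let $W$ be a completion of $S$ over $F$.
We may assume $\rank W\le\deg f\cdot\dim H^{(0)}$, since otherwise there is nothing to prove.
Keep the notation above.
Let $X_1,X_2,X_3$ be the subspaces belonging to the identity frame, and pull all subspaces of $X$ back to $X_1\oplus X_2\oplus X_3$.

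We first construct operators on $X_1$.
Let $a\in\cE$.
By Lemma~\ref{lem:frames}, $X[1,a,0]$ is almost contained in $X_1\oplus X_2$ and almost complementary to $X_2\oplus X_3$.
So it is almost the graph of a map $a_{21}\colon X_1\to X_2$.
Similarly $X[1,0,a]$ and $X[0,1,a]$ give maps $a_{31}\colon X_1\to X_3$ and $a_{32}\colon X_2\to X_3$.
All three are almost zero when $a=0$.
The last two frames in \S\ref{sec:frames} show that $1_{21}$ and $1_{32}$ have kernels and cokernels of dimension $O(\delta)$.

For $a,z\in\cE$, the space $X[1,a,z]$ is almost a graph over $X_1$.
It is almost contained in $X[1,a,0]+X_3$ and in $X[1,0,z]+X_2$.
So it is almost the graph of $(a_{21},z_{31})$.
Suppose $z=ca+b$ with $b,c\in\cE$.
Then $(1,a,z)=(1,0,b)+(0,1,c)a$, and Lemma~\ref{lem:frames}(2) for the frame $g(0,b,c)$ gives
\begin{equation}\label{eq:staudt}
z_{31}\approx c_{32}a_{21}+b_{31}.
\end{equation}
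In particular $a_{31}\approx1_{32}a_{21}\approx a_{32}1_{21}$ for every $a\in\cE$.
Choose $\tilde a\in\End X_1$ with $1_{21}\tilde a\approx a_{21}$.
Then $\tilde0\approx0$ and $\tilde1\approx1$, and \eqref{eq:staudt} becomes
\[
\tilde z\approx\tilde c\,\tilde a+\tilde b\qquad\text{whenever }z=ca+b\text{ with }a,b,c,z\in\cE.
\]
The choice of $\cE$ now gives $\tilde x\tilde s\approx\widetilde{xs}\approx\tilde s\tilde x$ for $s\in\cS$, and $f_+(\tilde x)\approx f_-(\tilde x)$.
Thus $X_1$ is an $\cS$-space over $F$ with an operator $\tilde x$ as in Proposition~\ref{prop:mult}.

Next we show that $\cI$ occurs in $X_1\otimes_F\CC$.
Let $X'_l\subseteq X_l$ be the subspaces of $X'$ belonging to the identity frame, and let $s\in\cS\cup\{1\}$.
Lemma~\ref{lem:frames} for $X'$ shows that $X'[1,s,0]$ is almost the graph of a map $X'_1\to X'_2$, and that this map is almost onto when $s=1$.
Since $X'[1,s,0]\lesssim X[1,s,0]$, the map almost agrees with $s_{21}$.
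Hence $s_{21}X'_1\lesssim X'_2\approx1_{21}X'_1$, so $X'_1$ is almost invariant under $\tilde s$.

Consider the rows $wu'$ in which $u'$ uses only letters of the identity frame.
The corresponding maps $\gamma_{u'}$ are the coordinate projections of $H^{(j)}=H^3$.
Restriction to these rows is therefore a linear map $\pi\colon X'\to H^3$.
By (ii), it takes the block of columns $wv'$ of $W'_w$ to the matrix $\beta_{v'}$.
So $\pi(X'_e)=\beta_e(H)$ for every rational letter $e$.
In particular $\pi$ maps $X'_l$ onto the $l$th copy of $H$, and we call this map $\pi_l$.
It also maps $X'[1,s,0]$ onto the graph of $s$.
Hence $\pi_2s_{21}\approx s\pi_1$ on $X'_1$.
Comparing with the case $s=1$ gives $\pi_1\tilde s\approx s\pi_1$, so $\cI$ occurs.

By Proposition~\ref{prop:mult}, $\dim X_1\ge h_F\dim H-O(\delta)$.
The spaces $X_1,X_2,X_3$ have equal dimensions up to $O(\delta)$, so $\rho(w)\ge h_F-O(\theta)$.
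Lemma~\ref{lem:level} then gives
\[
\frac{\rank W}{3^knN}=\rho(\varnothing)\ge h_F-O(\theta).
\]
The implied constant depends only on $f$, so we can choose $\theta$ to make the error at most $\epsilon$.
\end{proof}

\begin{remark}
The fourth factor is needed only in Section~\ref{sec:tensors}.
Lemma~\ref{lem:relations} discards a subspace from three factors and leaves the remaining one untouched.
This lets us restore $B$ first, and then use it to restore both $C_{u_j}$ and $D_{v_j}$.
We do not know a substitute for this step in order three.
\end{remark}

\end{document}
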